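\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\makeatletter
\newtheorem*{rep@theorem}{\rep@title}
\newcommand{\newreptheorem}[2]{%
\newenvironment{rep#1}[1]{%
 \def\rep@title{#2 \ref{##1}}%
 \begin{rep@theorem}}%
 {\end{rep@theorem}}}
\makeatother
\newreptheorem{theorem}{Theorem}
\newreptheorem{corollary}{Corollary}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\tW}{\widetilde{\mathcal{W}}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Ls}{\mathbb{L}^{\mathrm{sym}}}
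\newcommand{\sign}{\operatorname{sign}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}
\title[Links up to $(0.5)$-solvability]{The classification of links up to $(0.5)$-solvability}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A knot is $(0.5)$-solvable exactly when it is algebraically slice. We prove the corresponding theorem for links. An $m$-component link is $(0.5)$-solvable if and only if its Alexander nullity is $m-1$, a new invariant in $(\Z/2)^{\binom m5}$ vanishes, and a class in the Witt group of a localization of $\Z[\Z^m]$ vanishes. We find the range of each invariant, which gives an algebraic description of the string link concordance group modulo $(0.5)$-solvability. We then show that a string link has finite order in this quotient if and only if its nullity is maximal and its generic signature is zero. We also show that every string link with vanishing Milnor's invariants agrees with a boundary link modulo $(0.5)$-solvability, and that maximal nullity is enough for this conclusion exactly when $m\le 4$.
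\end{abstract}

\maketitle

\section{Introduction}

Cochran, Orr and Teichner~\cite{COT} introduced the $(n)$-solvable filtration $\{\cF^m_n\}$ of the string link concordance group $\cC^m$. Its successive quotients are known to be large; see for example \cite{Har}, \cite{CH} and \cite{Otto}. Those results rest on obstructions, and exact descriptions of terms of the filtration are rare. For knots there are two classical ones. A knot is $(0)$-solvable if and only if its Arf invariant vanishes, and it is $(0.5)$-solvable if and only if it is algebraically slice~\cite{COT}. Thus $\cC^1/\cF^1_{0.5}$ is Levine's algebraic concordance group~\cite{Lev69}, and $\cC^m/\cF^m_{0.5}$ is its natural counterpart for links.

For links, Otto~\cite{Otto} proved that Milnor's invariants of an $(n)$-solvable link vanish through length $2^{n+2}-1$, and that the Bing double of a link with vanishing linking numbers is $(0.5)$-solvable. Martin~\cite{Martin} settled the lowest level: $(0)$-solvability is decided by linking numbers, Arf invariants, triple linking numbers and Sato--Levine invariants modulo two. At level $0.5$, the Alexander nullity and the multivariable signature are known obstructions \cite{CH}, \cite{CNT}. Witt-valued extensions of Levine's invariant to links were recently studied by Cimasoni, Conway and Simian \cite{CCS}, \cite{Sim}. To our knowledge, no set of invariants has been shown to be complete at this level for any $m\ge2$.

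Our main theorem supplies such a set. Let $\Lambda=\Z[t_1^{\pm1},\dots,t_m^{\pm1}]$, and let $R$ be obtained from $\Lambda$ by inverting every polynomial $s$ with $s(1,\dots,1)=1$. Let $\tW(R)$ be the Witt group of nonsingular Hermitian forms over $R$ having signature zero at $(1,\dots,1)$. The \emph{Alexander nullity} $\beta(L)$ is the rank of the first homology of the universal abelian cover of the link exterior. It is at most $m-1$. When $\beta(L)=m-1$ we define a concordance invariant
\[
\kappa(L)\in H_5(\Z^m;\Z/2)\cong(\Z/2)^{\binom m5},
\]
and when $\kappa(L)=0$ as well, we define a concordance invariant $w(L)\in\tW(R)$.

\begin{reptheorem}{thm:main}
An $m$-component link $L$ is $(0.5)$-solvable if and only if $\beta(L)=m-1$, $\kappa(L)=0$ and $w(L)=0$.
\end{reptheorem}

The invariant $\kappa$ appears only from five components on. It comes from $2$-torsion in the third homology of the free metabelian group.

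We also determine which values occur. The Gassner representation $\Phi\colon\cC^m\to GL_m(R)$ can be viewed as an action on a metabelian group $G$. Let $\Aut_0(G)\subset GL_m(R)$ consist of those matrices that conjugate each generator of $G$ and preserve the product of the generators, even in central extensions (Definition~\ref{def:aut}).

\begin{reptheorem}{thm:group}
There are normal subgroups $\cF^m_{0.5}\subset\cB^m\subset\cN^m\subset\cC^m$ such that $\Phi$, $\kappa$ and $w$ induce isomorphisms
\[
\cC^m/\cN^m\cong\Aut_0(G),\qquad \cN^m/\cB^m\cong(\Z/2)^{\binom m5},\qquad \cB^m/\cF^m_{0.5}\cong\tW(R).
\]
The last of these groups is central in $\cC^m/\cF^m_{0.5}$.
\end{reptheorem}

Levine showed that signatures detect algebraic concordance modulo torsion. Let $\rho_L(\omega)$ be the signature defect of the zero-framed surgery on $L$ at $\omega\in(S^1)^m$. Call $\omega$ \emph{generic} if its coordinates are algebraically independent over $\Q$.

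\begin{reptheorem}{thm:signature}
A string link with closure $L$ has finite order in $\cC^m/\cF^m_{0.5}$ if and only if $\beta(L)=m-1$ and $\rho_L(\omega)=0$ for all generic $\omega$.
\end{reptheorem}

Davis, Harvey and Park~\cite{DHP} proved that every homology boundary link agrees with a boundary link modulo $(0.5)$-solvability. We show that the links with this property are exactly those with $\beta=m-1$ and $\kappa=0$ (Corollary~\ref{cor:boundary}). They include all links with vanishing Milnor's invariants.

\begin{reptheorem}{thm:milnor}
If all Milnor's invariants of a string link vanish, then it is congruent modulo $\cF^m_{0.5}$ to a string link whose closure is a boundary link.
\end{reptheorem}

So no invariant of $(0.5)$-solvable equivalence can separate links with vanishing Milnor's invariants from boundary links. Finally, Otto's theorem that $\cF^m_{-0.5}/\cF^m_1$ is nonabelian for $m\ge3$ can be sharpened to a single step of the filtration.

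\begin{repcorollary}{cor:free}
For $m\ge3$, the group $\cF^m_0/\cF^m_{0.5}$ contains a nonabelian free group.
\end{repcorollary}

The shape of the classification is modeled on the homology surgery of Cappell and Shaneson~\cite{CS} and on Le Dimet's work on disk links~\cite{LD88}. The group $G$ is the metabelian version of Levine's algebraic closure \cite{Lev89}, \cite{Lev94}. The use of a class in $H_3$, and the method of realizing it, follow Orr~\cite{Orr}. The computation in Lemma~\ref{lem:H3} is a localized form of the method of Kuz'min~\cite{Kuz} and St\"ohr~\cite{Sto}. The proof of Theorem~\ref{thm:signature} adapts Pfister's local-global principle~\cite{Pfi}.

We do not compute the torsion subgroup of $\tW(R)$, and we do not know whether $\tW(R)$ injects into the Witt group of the field of fractions. Levels above $0.5$ are not treated here.

\section{Preliminaries}

Manifolds are smooth, compact and oriented. Links are ordered and oriented, and homology has integer coefficients unless others are shown. We write $E_L$ for the exterior of a link $L$ and $M_L$ for its zero-framed surgery.

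Let $D_m$ be a disk with $m$ holes, so that $E_0=D_m\times[0,1]$ is the exterior of the trivial string link. For a string link $\sigma$ with exterior $E_\sigma$ and closure $\hat\sigma$, the preferred longitudes identify $\partial E_\sigma$ with $\partial E_0$, and $M_{\hat\sigma}=E_\sigma\cup-E_0$.

\begin{definition}
Let $L$ have vanishing linking numbers. A \textbf{filling} of $L$ is a connected $4$-manifold $W$ with $\partial W=M_L$ for which $H_1(M_L)\to H_1(W)$ is an isomorphism. It is a \textbf{$(0.5)$-solution} if $H_2(W)$ has a basis of embedded connected surfaces $\Sigma_i,\Sigma_i'$ with trivial normal bundles such that
\begin{itemize}
\item[i.] the surfaces are disjoint, except that $\Sigma_i$ meets $\Sigma_i'$ transversely in one point;
\item[ii.] each $\pi_1(\Sigma_i)$ maps into the commutator subgroup of $\pi_1(W)$.
\end{itemize}
A link is \textbf{$(0.5)$-solvable} if it has a $(0.5)$-solution, and $\cF^m_{0.5}$ consists of the string links with $(0.5)$-solvable closure. Omitting ii defines $\cF^m_0$.
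\end{definition}

Duality shows that a filling has $H_3(W)=0$, that $H_2(M_L)\to H_2(W)$ is zero, and that $H_2(W)$ is free with unimodular intersection form.

Let $\pi=\Z^m$, with generators $t_i$, and let $\Lambda=\Z[\pi]$ carry the involution $\bar g=g^{-1}$. Write $\varepsilon$ for the augmentation, $I$ for its kernel, and
\[
S=1+I,\qquad R=S^{-1}\Lambda,\qquad J=IR.
\]
Then $R/J=\Z$ and $J$ lies in the Jacobson radical of $R$. Hence a square matrix over $R$ is invertible if and only if its augmentation is, and finitely generated projective $R$-modules are free. Let $C$ be a bounded complex of finitely generated free $R$-modules. By cancelling unit entries in the differentials, we may replace $C$ by an equivalent complex that is zero below the first nonzero homology group of $C\otimes_R\Z$. If $C\otimes_R\Z$ has free homology, we may arrange that all differentials are zero modulo $J$. We call the result a \emph{minimal model}. We also note that an element $r=\bar r$ of $R$ has the form $y+\bar y$ if and only if $\varepsilon(r)$ is even.

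Define $\partial\colon R^m\to R$ by $\partial e_i=t_i-1$, and put
\[
A=\ker\partial,\qquad G=\{(v,g)\in R^m\rtimes\pi:\ \partial v=g-1\},\qquad x_i=(e_i,t_i).
\]
The group $G$ is an extension of $\pi$ by $A$. Let $F$ be the free group of rank $m$. By the Magnus embedding, the $x_i$ generate a copy of $F/F''$, which meets $A$ in $A_0=A\cap\Lambda^m\cong F'/F''$. We have $A=S^{-1}A_0\subset JR^m$. A matrix in $GL_m(R)$ that preserves $\partial$ induces an automorphism of $G$, which we call a \emph{matrix automorphism}.

\begin{lemma}\label{lem:G}
\begin{itemize}
\item[(a)] If $(v,g)\in G$ commutes with $x_i$ and the exponent of $t_i$ in $g$ is zero, then $(v,g)$ is trivial.
\item[(b)] Every finite subset of $G$ lies in a finitely generated subgroup $\Pi$ that contains the $x_i$, is normally generated by them, and has $H_1(\Pi)\cong\pi$.
\end{itemize}
\end{lemma}

\begin{proof}
Commuting with $x_i$ means that $(1-t_i)v=(1-g)e_i$. Setting $t_i=1$ shows that $g$ is a power of $t_i$. So $g=1$ and $v=0$.

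For $s\in S$, let $\Pi$ be generated by the $x_i$ and $s^{-1}A_0$. These groups are finitely generated, and $G$ is their directed union. For $a\in A_0$ we have $s^{-1}a=a+(1-s)s^{-1}a$, and both terms lie in $[\Pi,\Pi]$. So the $x_i$ generate $H_1(\Pi)$. The quotient of $\Pi$ by their normal closure is perfect and solvable, hence trivial.
\end{proof}

\begin{lemma}\label{lem:lift}
Let $X$ be a finite connected complex with an isomorphism $H_1(X)\cong\pi$, and let $y_i$ be based loops representing the $t_i$. The following are equivalent.
\begin{itemize}
\item[(a)] $H_1(X;\Lambda)$ has rank $m-1$.
\item[(b)] The homomorphism $\pi_1(X)\to\pi$ lifts to $G$.
\item[(c)] The map $H_2(X;R)\to H_2(X)$ is onto.
\end{itemize}
When they hold, $H_1(X,*;R)$ is free on the $y_i$, there is a unique lift with $y_i\mapsto x_i$, and any two lifts differ by a matrix automorphism.
\end{lemma}

\begin{proof}
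Let $V$ be the wedge of the $y_i$, which we may take to be a subcomplex. The pair $(X,V)$ has no integral homology below degree two. Hence the same is true over $R$, and $H_2(X,V;R)\otimes_R\Z=H_2(X,V)=H_2(X)$. There is an exact sequence
\begin{equation}\label{eq:gamma}
0\to H_2(X;R)\to H_2(X,V;R)\xrightarrow{\ \gamma\ }R^m\to H_1(X,*;R)\to0 .
\end{equation}
Condition (a) says that $H_1(X,*;R)$ has rank $m$, which holds if and only if $\gamma=0$. By Nakayama's lemma, (c) is also equivalent to $\gamma=0$.

Lifts to $G$ correspond to $R$-linear maps $H_1(X,*;R)\to R^m$ that commute with the boundary maps to $R$. If $\gamma=0$, the inverse of the last map in \eqref{eq:gamma} is one. Conversely, for any lift the composite $R^m\to H_1(X,*;R)\to R^m$ preserves $\partial$. It is the identity modulo $J$, because $A\subset JR^m$. So it is invertible, and $\gamma=0$. The last assertions follow.
\end{proof}

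In the next lemma, tensor, exterior and symmetric powers are taken over $\Z$, with the diagonal action of $\pi$.

\begin{lemma}\label{lem:H3}
The map $H_3(G)\to H_3(\pi)$ is zero, and
\[
H_3(G)/\im H_3(A)\cong H_1(\pi;\wedge^2A)\cong H_5(\pi;\Z/2).
\]
Matrix automorphisms act trivially on this group.
\end{lemma}

\begin{proof}
Consider the spectral sequence $E^2_{p,q}=H_p(\pi;\wedge^qA)\Rightarrow H_{p+q}(G)$. It receives a map from the spectral sequence of $1\to F'\to F\to\pi\to1$. The latter has two rows and converges to the homology of a free group, so $d^2\colon H_p(\pi)\to H_{p-2}(\pi;A_0)$ is an isomorphism for $p\ge3$. Since $S$ acts as the identity on $H_*(\pi;A_0)$, this group equals $H_*(\pi;A)$. Thus $d^2\colon E^2_{p,0}\to E^2_{p-2,1}$ is an isomorphism for $p\ge3$. It follows that $E^3_{3,0}=E^3_{4,0}=E^3_{2,1}=0$ and that $d^2$ vanishes on $E^2_{3,1}$. This proves the first assertion and the first isomorphism.

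For the second isomorphism, we use the exact sequences of $\pi$-modules
\begin{equation}\label{eq:shift}
\begin{gathered}
0\to\wedge^2A\to\wedge^2(R^m)\to R^m\otimes J\to\Sym^2J\to0,\\
0\to\Sym^2J\to\Sym^2R\to R\to\Z/2\to0 .
\end{gathered}
\end{equation}
In the first, $u\wedge v\mapsto u\otimes\partial v-v\otimes\partial u$ and $u\otimes j\mapsto(\partial u)j$. It is exact for any surjection of finitely generated free abelian groups in place of $\partial\colon R^m\to J$, as one sees from a splitting. So it is exact here by passing to a direct limit. In the second, $ab\mapsto\varepsilon(a)b+\varepsilon(b)a$, and exactness is clear from $R=\Z\oplus J$.

The four middle terms have no homology in positive degrees. Indeed, $R$ is a directed union of free $\Lambda$-modules. The exterior and symmetric squares of a free $\Lambda$-module are free, since $\pi$ has no $2$-torsion, and its tensor product with $J$ is an induced module. Therefore
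\[
H_1(\pi;\wedge^2A)\cong H_3(\pi;\Sym^2J)\cong H_5(\pi;\Z/2).
\]
A matrix automorphism acts on the first sequence of \eqref{eq:shift} and is the identity on $\Sym^2J$.
\end{proof}

Let $\cW(R)$ be the Witt ring of nonsingular Hermitian forms on finitely generated free $R$-modules. A form is \emph{metabolic} if it vanishes on a summand of half rank. It represents zero in $\cW(R)$ if it becomes metabolic after adding a metabolic form. The group $\tW(R)$ is the kernel of $B\mapsto\sign\varepsilon(B)$.

\begin{lemma}\label{lem:diag}
\begin{itemize}
\item[(a)] For any nonsingular form $B$, the form $B\oplus\langle1,-1\rangle$ is isomorphic to a diagonal form with entries $b_i=\bar b_i\in\Lambda$ satisfying $\varepsilon(b_i)=\pm1$.
\item[(b)] A metabolic form is a sum of hyperbolic planes and copies of $\langle1,-1\rangle$.
\end{itemize}
\end{lemma}

\begin{proof}
The augmentation of $B\oplus\langle1,-1\rangle$ is odd and indefinite, so it can be diagonalized over $\Z$. The diagonal entries over $R$ are then units, and the Gram--Schmidt process applies. Scaling the basis vectors by elements of $S$ clears denominators.

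A metabolic form has a matrix $\left(\begin{smallmatrix}0&1\\1&Y\end{smallmatrix}\right)$, and a change of basis alters $Y$ by any $Z+Z^*$. So $Y$ can be made diagonal with entries $0$ and $1$.
\end{proof}

\section{Main Theorem}

Suppose that $\beta(L)=m-1$. Lemma~\ref{lem:lift} gives a homomorphism $\pi_1(E_L)\to G$ taking meridians to the $x_i$. By Lemma~\ref{lem:G}(a) it kills the longitudes. So the linking numbers vanish, and we obtain a map $M_L\to BG$.

\begin{definition}
If $\beta(L)=m-1$, then $\kappa(L)$ is the image of $[M_L]$ in $H_3(G)/\im H_3(A)\cong H_5(\pi;\Z/2)$.
\end{definition}

By Lemmas~\ref{lem:lift} and~\ref{lem:H3}, every lift $\pi_1(M_L)\to G$ gives the same value.

\begin{definition}
Let $W$ be a filling of $L$, with intersection form $\lambda$ on $H_2(W;R)$. A \textbf{reduction} of $W$ is a collection of classes $l_1,\dots,l_k,p_1,\dots,p_r\in H_2(W;R)$ such that
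\begin{itemize}
\item[i.] $2k+r=b_2(W)$, and the images of these classes in $H_2(W)$ are part of a basis;
\item[ii.] $\lambda(l_i,l_j)=0$ and $\lambda(l_i,p_j)=0$ for all $i,j$.
\end{itemize}
\end{definition}

In $H_2(W)$, the $l_i$ and $p_j$ span the orthogonal complement of the $l_i$, by a count of ranks. Hence the matrix $B=(\lambda(p_i,p_j))$ has unimodular augmentation, with signature $\sign W$. We set
\begin{equation}\label{eq:w}
w(L)=[B]-(\sign W)\langle1\rangle\in\tW(R).
\end{equation}
We will show that a filling with a reduction exists exactly when $\beta(L)=m-1$ and $\kappa(L)=0$, and that \eqref{eq:w} depends only on $L$.

\begin{theorem}\label{thm:main}
An $m$-component link $L$ is $(0.5)$-solvable if and only if $\beta(L)=m-1$, $\kappa(L)=0$ and $w(L)=0$.
\end{theorem}

We begin by making the classes $l_i$ geometric. Multiplying them by elements of $S$ changes neither their images in $H_2(W)$ nor $B$. So we may assume that they lie in $H_2(W;\Lambda)$, the second homology of the universal abelian cover.

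\begin{lemma}\label{lem:surfaces}
The $l_i$ are represented by disjoint embedded connected surfaces $\Sigma_i$ that have trivial normal bundles and lift to the universal abelian cover.
\end{lemma}

\begin{proof}
Represent the $l_i$ by generically immersed connected surfaces that lift. Each double point has a sign and an element of $\pi$. For a self-intersection, the element is defined up to inversion. Add cusps so that, on each surface, the self-intersections with trivial element have signed count zero. Since $\lambda(l_i,l_j)=0$ and $\pi$ has no $2$-torsion, the normal Euler numbers are then zero. For the same reasons, the double points fall into pairs with opposite signs and equal group elements.

Remove each pair by tubing one sheet along an arc in the other. The new loops are a meridian and a Whitney circle, and both are trivial in $\pi$. So the new surfaces lift and represent the same classes.
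\end{proof}

\begin{proposition}\label{prop:exist}
A link $L$ has a filling with a reduction if and only if $\beta(L)=m-1$ and $\kappa(L)=0$.
\end{proposition}

\begin{proof}
Given a reduction, let $W_0$ be the exterior of the surfaces $\Sigma_i$ in $W$. Consider the exact sequence
\[
\textstyle\bigoplus_iH_1(\Sigma_i)\to H_2(W_0)\to H_2(W)\to\Z^k\to H_1(W_0)\to H_1(W)\to0 .
\]
The map to $\Z^k$ is intersection with the $l_i$, and it is onto. So $H_1(W_0)=\pi$, and $H_2(W_0)$ is generated by tori in the boundary components $\Sigma_i\times S^1$ together with preimages of the $l_i$ and $p_j$. The tori lift to the cover. The $l_i$ and $p_j$ come from $H_2(W_0;R)$, by condition ii and the same sequence over $R$.

Thus Lemma~\ref{lem:lift}(c) holds for $W_0$, and there is a map $W_0\to BG$. Restricting it to $E_L$ shows that $\beta(L)=m-1$. Each $\Sigma_i\times S^1$ maps trivially to $\pi$, so its class lies in $\im H_3(A)$. Hence $\kappa(L)=0$.

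Conversely, suppose that $\beta(L)=m-1$ and $\kappa(L)=0$. The group $H_3(A)=\wedge^3A$ is generated by $3$-tori, and $\Omega_3(BG)=H_3(G)$. So there is a connected $4$-manifold $W_0$ over $G$ whose boundary consists of $M_L$ and $k$ copies of $T^3$, each mapping into $BA$.

Choose $\Pi$ as in Lemma~\ref{lem:G}(b) containing the image of $\pi_1(W_0)$. After connected sums with $S^1\times S^3$, the map $\pi_1(W_0)\to\Pi$ is onto. After surgery on finitely many loops in its kernel, $H_1(W_0)=H_1(\Pi)=\pi$. Cap each $T^3$ with $T^2\times D^2$. The result is a filling $W$.

Let $l_i$ be the class of the $i$th core torus. Its meridian is null-homologous in $W_0$, so the $l_i$ have dual classes and are part of a basis of $H_2(W)$. Their orthogonal complement is the image of $H_2(W_0)$. By Lemma~\ref{lem:lift}, $H_2(W_0;R)\to H_2(W_0)$ is onto. So we can choose classes $p_j\in H_2(W_0;R)$ that complete the $l_i$ to a basis of that complement. They form a reduction.
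\end{proof}

To show that $w$ is well defined we use algebraic surgery. For a ring with involution $Q$, let $\LL_n(Q)$ be Wall's quadratic $L$-groups of finitely generated free modules. Let $\Ls(Q)$ be the cobordism group of bounded $4$-dimensional symmetric Poincar\'e complexes of such modules, with no restriction on the degrees in which they lie \cite[Chapter~1]{Ran92}. Placing a form in degree two gives a homomorphism $\cW(R)\to\Ls(R)$. We need the following results of Ranicki.

\begin{itemize}
\item[(L1)] If $Q$ has a central element $c$ with $c+\bar c=1$, then the symmetrization map $\LL_0(Q)\to\Ls(Q)$ is an isomorphism \cite[Part I, \S3]{Ran80}.
\item[(L2)] If $\widetilde K_0(Q)=0$, then $\LL_0(Q[t^{\pm1}])\cong\LL_0(Q)\oplus\LL_3(Q)$, where the first summand is included by extension of scalars \cite{Ran73}.
\item[(L3)] Let $S_1,S_2$ be involution-invariant multiplicative subsets of a commutative domain $Q$, such that any $s_1\in S_1$ and $s_2\in S_2$ generate the unit ideal. If the four rings below have $\widetilde K_0=0$, then
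\[
\LL_0(Q)\to\LL_0(S_1^{-1}Q)\oplus\LL_0(S_2^{-1}Q)\to\LL_0((S_1S_2)^{-1}Q)
\]
is exact \cite[\S\S3.2, 3.6]{Ran81}.
\end{itemize}
Every localization of $\Lambda$ has $\widetilde K_0=0$, since $\Lambda$ is regular and $\widetilde K_0(\Lambda)=0$.

\begin{proposition}\label{prop:inj}
The homomorphism $\cW(R)\to\Ls(R)$ is injective.
\end{proposition}

\begin{proof}
First we note that $\LL_3(R)=0$. An element is represented by an automorphism of a hyperbolic form. Since $\LL_3(\Z)=0$, its augmentation is stably a product of automorphisms that represent zero, and these are defined over $R$. So we may take the automorphism to be the identity modulo $J$. It then carries the standard lagrangian to a complement of the dual lagrangian, and so it represents zero.

Next we show, by induction on the number of variables, that $\LL_0(R)\to\Ls(R)$ is injective. With no variables, $\LL_0(\Z)$ is detected by the signature. Let $R_0$ be the ring in the first $m-1$ variables, and let $Q=R_0[t_m^{\pm1}]$. Let $S_1\subset Q$ be the set of elements of augmentation one, and let $S_2$ be generated by $1-t_m$ and $1-t_m^{-1}$. Then $S_1^{-1}Q=R$. Elements of $S_1$ are units modulo $1-t_m$, so (L3) applies.

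Suppose that $x\in\LL_0(R)$ maps to zero in $\Ls(R)$. The element $c=(1-t_m)^{-1}$ satisfies $c+\bar c=1$. By (L1), $x$ vanishes in $\LL_0((S_1S_2)^{-1}Q)$. By (L3), it comes from $\LL_0(Q)$, which equals $\LL_0(R_0)$ by (L2) and the first paragraph. So $x$ is extended from its specialization at $t_m=1$, and this is zero by induction.

Finally, let $B$ be a Hermitian form that vanishes in $\Ls(R)$. It suffices to show that $B$ is Witt equivalent to an even form, that is, to the symmetrization of a quadratic form. By Lemma~\ref{lem:diag} we may take $B=\langle b_1,\dots,b_{2n}\rangle$, where $b_i\in\Lambda$ and $\sum\varepsilon(b_i)=0$. The symmetric element $q=\sum b_i$ of $I$ can be written as $y+\bar y$ with $y\in I$.

Let $\omega_k$ be the point with $t_k=-1$ and all other coordinates $1$. Evaluation at $\omega_k$ is a map $R\to\Q$ of rings with involution. By (L1), $B(\omega_k)$ is Witt trivial over $\Q$, so its determinant is $(-1)^n$ times a square. Since $b_i$ is symmetric, we can write $b_i(\omega_k)=\varepsilon(b_i)(1+4n_i)$. Then $\prod(1+4n_i)$ is an odd square, so $\sum n_i$ is even. It follows that $2y(\omega_k)=q(\omega_k)\equiv0\pmod 8$.

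If $y\equiv\sum a_k(t_k-1)$ modulo $I^2$, then $y(\omega_k)\equiv-2a_k\pmod4$. So every $a_k$ is even, and $y\in2I+I^2$. Write $-y=\sum_j\bar u_jv_j$ with $u_j,v_j$ in the ideal $(2,I)$.

Add one hyperbolic plane to $B$ for each $j$. Let $z$ be the vector with coordinates $(1,\dots,1)$ in $B$ and $(u_j,v_j)$ in the $j$th plane. Then $z$ is unimodular and isotropic, and $\varepsilon(z)$ is characteristic. The form on $z^\perp/z$ is Witt equivalent to $B$. It has even augmentation, so it is even.
\end{proof}

\begin{proposition}\label{prop:well}
The class $w(L)$ does not depend on the filling or the reduction.
\end{proposition}

\begin{proof}
Let $W'$ be a second filling, with reduction $l_i',p_j'$ and matrix $B'$. The closed manifold $X=W\cup-W'$ maps to $T^m=B\pi$. Its homology is free, with $H_1(X)=\pi$ and $H_2(X)=H_2(W)\oplus H_2(W')$. We compute the symmetric signature $\sigma^*(X)\in\Ls(R)$ in two ways. It is an invariant of bordism over $T^m$ \cite[Part II]{Ran80}.

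The pullback of a class in $H^2(T^m)$ vanishes on classes that come from the cover. In particular it vanishes on all of $l_i,l_i',p_j,p_j'$. Its Poincar\'e dual therefore lies in the span of the $l_i$ and $l_i'$, which is isotropic. Since $H^4(T^m)$ is spanned by products of classes of degree two, $[X]$ maps to zero in $H_4(T^m)$. As $\Omega_4(T^m)=\Z\oplus H_4(T^m)$, we obtain
\[
\sigma^*(X)=(\sign W-\sign W')\langle1\rangle .
\]

Now let $C$ be the sum of the symmetric complex $C_*(X;R)$ and the form $-B\oplus B'$, placed in degree two. Let $N$ be the free module on the symbols $l_i,l_i',p_j,p_j'$. Map it to $H_2(C)$ by sending $l_i$ and $l_i'$ to themselves, and sending each $p_j$ or $p_j'$ to the sum of its two copies. The intersection form vanishes on $N$. So we can perform algebraic surgery \cite[Chapter~1]{Ran92}, which gives a cobordant complex $C'$ by adjoining $N$ in degree three and $N^*$ in degree one.

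Modulo $J$, the module $N$ becomes an isotropic summand of half rank in the second homology. So $C'\otimes_R\Z$ has free homology, concentrated in degrees $0,1,3,4$. A minimal model of $C'$ is then zero in degree two and splits as $C'_{\le1}\oplus C'_{\ge3}$. The duality map identifies each summand with the dual of the other. The symmetric structure projects to zero on $C'_{\le1}$, for degree reasons. Hence the projection $C'\to C'_{\le1}$ is a null-cobordism, and $\sigma^*(X)=[B]-[B']$.

Comparing the two formulas and applying Proposition~\ref{prop:inj} completes the proof.
\end{proof}

The fillings used so far need not be spin, whereas a $(0.5)$-solution is spin. The next lemma removes this difficulty.

\begin{lemma}\label{lem:spin}
If a filling of $L$ has a reduction with $r=0$, then $L$ is $(0.5)$-solvable.
\end{lemma}

\begin{proof}
Suppose first that the intersection form of $W$ is even. Take the surfaces $\Sigma_i$ of Lemma~\ref{lem:surfaces}. Extend their classes to a hyperbolic basis of $H_2(W)$, and represent the new classes by embedded connected surfaces $\Sigma_i'$. Remove excess intersections by adding tubes to the $\Sigma_i'$ only. This exhibits $W$ as a $(0.5)$-solution.

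Now suppose that the form is odd. A characteristic element pairs evenly with every $l_i$, so modulo two it lies in their span. After an integral change of basis we may assume that $l_1$ is characteristic. Again choose the surfaces $\Sigma_i$.

Let $X$ be the union of $W$ with the trace of the zero-framed surgery on $L$. Then $H_1(X)=0$, and $H_2(W)\to H_2(X)$ is an isomorphism. So $\Sigma_1$ is characteristic in $X$, and $X\setminus\Sigma_1$ is spin. On the circle bundle $\Sigma_1\times S^1$, the spin structure is the product of a spin structure $\mathfrak s$ on $\Sigma_1$ with the nonbounding one on $S^1$. By the theorem of Rochlin and Freedman--Kirby~\cite{FK},
\[
\operatorname{Arf}(\mathfrak s)\equiv\tfrac18(\sign X-\Sigma_1\cdot\Sigma_1)=0\pmod2 .
\]
Hence $\mathfrak s$ extends over a handlebody $H$ with boundary $\Sigma_1$. Let $g$ be its genus. Replacing $\Sigma_1\times D^2$ by $H\times S^1$ turns $W$ into a spin manifold $W'$.

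The exterior of $\Sigma_1$ in $W$ has first homology $\pi$, and $H_1(\Sigma_1\times S^1)$ maps trivially to it. So $W'$ is a filling. Euler characteristics give $b_2(W')=2(k-1+g)$.

Consider $\Sigma_2,\dots,\Sigma_k$ together with the $g$ tori $c_j\times S^1$, where the $c_j$ are disjoint core circles of the handles of $H$. These surfaces are disjoint, have trivial normal bundles, and lift to the cover. Each $\Sigma_i$ with $i\ge2$ has a dual class in the exterior of $\Sigma_1$. Each torus has a dual class formed from a meridian disk of $H$ and a surface in that exterior. The resulting intersection matrix is unitriangular, so the $k-1+g$ surfaces are part of a basis of $H_2(W')$. They form a reduction of $W'$ with $r=0$, and the first case applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In a $(0.5)$-solution, lifts of the surfaces $\Sigma_i$ form a reduction with $r=0$. By Propositions~\ref{prop:exist} and~\ref{prop:well}, $\beta(L)=m-1$, $\kappa(L)=0$ and $w(L)=0$.

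Conversely, suppose that these three conditions hold. Choose a filling $W$ with a reduction. Taking a connected sum with $\pm\mathbb{CP}^2$ or $S^2\times S^2$ adds its intersection form to $B$. By Lemma~\ref{lem:diag}(b) and the vanishing of $w(L)$, we can make $B$ metabolic in this way. The $l_i$, together with a basis of a lagrangian of $B$, then form a reduction with $r=0$. Lemma~\ref{lem:spin} finishes the proof.
\end{proof}

We end by noting that $\kappa$ and $w$ are concordance invariants, and that maximal nullity is preserved by concordance. A concordance gives a homology cobordism between the zero-framed surgeries, and both inclusions induce isomorphisms on homology over $R$. By Lemma~\ref{lem:lift}, a map to $BG$ extends over the cobordism. A reduction of a filling remains a reduction after the cobordism is attached.

\section{String Links and Realization}

The exterior of a string link $\sigma$ has $H_2(E_\sigma)=0$. By Lemma~\ref{lem:lift}, there is a unique lift $\pi_1(E_\sigma)\to G$ taking the bottom meridians to the $x_i$. Let $\ell_i\in G$ be the images of the preferred longitudes, with conventions chosen so that the top meridians map to $\ell_ix_i\ell_i^{-1}$. The matrix automorphism $\Phi(\sigma)$ that takes $x_i$ to $\ell_ix_i\ell_i^{-1}$ is the Gassner matrix of $\sigma$. It defines a homomorphism $\Phi\colon\cC^m\to GL_m(R)$ \cite{LD92}, \cite{KLW}. By Lemma~\ref{lem:G}(a), it determines the $\ell_i$.

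The closed surface $\partial E_0$ has a fundamental group generated by meridians and longitudes, with the single relation
\begin{equation}\label{eq:relation}
\prod_{i=1}^m\ell_ix_i\ell_i^{-1}=\prod_{i=1}^mx_i .
\end{equation}
The following is a metabelian analogue of the groups used by Habegger and Lin~\cite{HL}.

\begin{definition}\label{def:aut}
The set $\Aut_0(G)$ consists of the matrix automorphisms $x_i\mapsto\ell_ix_i\ell_i^{-1}$ such that the image of $\ell_i$ in $\pi$ has $t_i$-exponent zero, and \eqref{eq:relation} holds for lifts of the $x_i$ and $\ell_i$ to every central extension of $G$.
\end{definition}

The last condition says that the $x_i$ and $\ell_i$ define a map $\partial E_0\to BG$ taking the fundamental class to zero in $H_2(G)$. Indeed, the failure of \eqref{eq:relation} in a central extension is the value of the extension class on the surface.

\begin{theorem}\label{thm:group}
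There are normal subgroups $\cF^m_{0.5}\subset\cB^m\subset\cN^m\subset\cC^m$ such that $\Phi$, $\kappa$ and $w$ induce isomorphisms
\[
\cC^m/\cN^m\cong\Aut_0(G),\qquad \cN^m/\cB^m\cong(\Z/2)^{\binom m5},\qquad \cB^m/\cF^m_{0.5}\cong\tW(R).
\]
The last of these groups is central in $\cC^m/\cF^m_{0.5}$.
\end{theorem}

We first prove two realization lemmas.

\begin{lemma}\label{lem:realize}
Let $N$ be a connected $3$-manifold with $\partial N=\partial E_0$. Let $N\to BG$ take the bottom meridians to the $x_i$, and take the $i$th longitude to an element with $t_i$-exponent zero. Then $N$ is bordant over $G$, relative to its boundary, to the exterior of a string link with its canonical map to $BG$.
\end{lemma}

\begin{proof}
Choose $\Pi$ as in Lemma~\ref{lem:G}(b) containing the image of $\pi_1(N)$. After connected sums with $S^1\times S^2$, the map $\pi_1(N)\to\Pi$ is onto. Fill in the $m$ strands, to obtain a manifold $Y$ with boundary a sphere that contains $m$ arcs. By the Lickorish--Wallace theorem, surgery on some framed link in $Y$ produces a ball. We may take this link to lie in $N$.

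Passing a component through one of the arcs does not change the framed link in $Y$. It multiplies the class of that component by a conjugate of $x_i^{\pm1}$, and every such conjugate in $\Pi$ can be obtained. Since the $x_i$ normally generate $\Pi$, we can make every component trivial in $\Pi$. The map to $BG$ then extends over the trace of the surgery.

The result of surgery on $N$ is a string link exterior. Its marked longitudes are the preferred ones, by the hypothesis on exponents. Its map to $BG$ is the canonical one, by uniqueness in Lemma~\ref{lem:lift}.
\end{proof}

\begin{lemma}\label{lem:realizew}
Every element of $\tW(R)$ is $w(\hat\sigma)$ for a string link $\sigma$ whose closure is a boundary link.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:diag}(a), it is enough to realize the forms $\langle b_1,\dots,b_r\rangle$ with $b_i=\bar b_i\in\Lambda$ and $\varepsilon(b_i)=\pm1$. Write
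\[
b_i=\varepsilon(b_i)+\sum_j\pm(g_{ij}+g_{ij}^{-1}-2),\qquad g_{ij}\in\pi .
\]
Choose disjoint knots in $E_0$ representing the $g_{ij}$. By changing crossings, arrange that they form an unlink in the ball $D^2\times[0,1]$. Take their untwisted Whitehead doubles. For each $i$, join the doubles with first index $i$ by bands, to get a knot $\gamma_i$. (If there are none, let $\gamma_i$ be a small unknot.) Choose the bands outside the solid tori containing the doubles, except at their ends, and so that the $\gamma_i$ form an unlink in the ball.

Undoing the clasps gives disjoint null-homotopies of the $\gamma_i$ in $E_0\times[0,1]$. They have one double point for each $g_{ij}$, and its sign is determined by the choice of clasp.

Attach $2$-handles to $E_0\times[0,1]$ along the $\gamma_i$ with framings $\varepsilon(b_i)$, and call the result $W$. Since the $\gamma_i$ form an unlink, surgery on them turns $E_0$ into the exterior of a string link $\sigma$, and $\partial W=M_{\hat\sigma}$. We have $\pi_1(W)=F$, with meridians mapping to free generators. So $\hat\sigma$ is a boundary link and $W$ is a filling.

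The cores of the handles and the null-homotopies give disjoint immersed spheres. With the right clasps, their self-intersections are the $b_i$. They form a reduction with $k=0$ and $B=\langle b_1,\dots,b_r\rangle$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Let $\cN^m=\ker\Phi$. The group of $\hat\sigma$ is obtained from $\pi_1(E_\sigma)$ by identifying top and bottom meridians. By Lemma~\ref{lem:lift}, $\sigma\in\cN^m$ if and only if $\beta(\hat\sigma)=m-1$.

The surface $\partial E_\sigma$ bounds $E_\sigma$ over $G$, so $\Phi(\sigma)\in\Aut_0(G)$. Conversely, an element of $\Aut_0(G)$ gives a map $\partial E_0\to BG$ that vanishes in $\Omega_2(BG)=H_2(G)$. It therefore extends over a connected $3$-manifold, and Lemma~\ref{lem:realize} provides a string link with this Gassner matrix. This proves the first isomorphism.

Now let $\sigma,\tau\in\cN^m$. Glue $M_{\hat\sigma}\times[0,1]$ to $M_{\hat\tau}\times[0,1]$ by identifying the thickened copies of $D_m$ at the top of $E_0\subset M_{\hat\sigma}\times\{1\}$ and at the bottom of $E_0\subset M_{\hat\tau}\times\{1\}$. We obtain a cobordism
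\begin{equation}\label{eq:U}
U\simeq M_{\hat\sigma}\cup_{D_m}M_{\hat\tau}\qquad\text{from }M_{\hat\sigma}\sqcup M_{\hat\tau}\text{ to }M_{\widehat{\sigma\tau}} .
\end{equation}
The two maps to $BG$ agree on $D_m$, so $\kappa$ is additive. For any closed $3$-manifold $Z$ over $G$, Lemma~\ref{lem:realize} applied to $E_0\#Z$ gives $\sigma\in\cN^m$ with $[M_{\hat\sigma}]=[Z]$ in $H_3(G)$. So $\kappa$ is onto. Setting $\cB^m=\ker\kappa$ gives the second isomorphism.

For $\sigma,\tau\in\cB^m$, attach fillings with reductions to the lower boundary of $U$. The result is a filling of $\widehat{\sigma\tau}$ whose second homology is the orthogonal sum of those of the two fillings. The union of the two reductions is a reduction, so $w$ is additive. It is onto by Lemma~\ref{lem:realizew}, and its kernel is $\cF^m_{0.5}$ by Theorem~\ref{thm:main}.

Finally, for any $\tau\in\cC^m$ the closures of $\tau\sigma\tau^{-1}$ and $\sigma$ are concordant. Hence $\kappa$ and $w$ are invariant under conjugation. This proves the assertions about normality and the center.
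\end{proof}

\section{Applications to $\{\cF^m_n\}$}

\begin{corollary}\label{cor:boundary}
For $\sigma\in\cC^m$ the following are equivalent.
\begin{itemize}
\item[(a)] Modulo $\cF^m_{0.5}$, $\sigma$ is congruent to a string link whose closure is a boundary link.
\item[(b)] The same holds with a homology boundary link.
\item[(c)] $\beta(\hat\sigma)=m-1$ and $\kappa(\hat\sigma)=0$.
\end{itemize}
Maximal nullity alone implies these conditions if and only if $m\le4$.
\end{corollary}

\begin{proof}
Clearly (a) implies (b). If $L$ is a homology boundary link, then $\pi_1(M_L)$ surjects onto $F$. After composing with an automorphism of $F$, this gives a lift to $G$ that factors through $F$. Since $H_3(F)=0$, we get $\kappa(L)=0$. So (b) implies (c). Lemma~\ref{lem:realizew} and Theorem~\ref{thm:group} show that (c) implies (a). The last assertion holds because $\kappa$ is onto.
\end{proof}

\begin{theorem}\label{thm:milnor}
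If all Milnor's invariants of a string link vanish, then it is congruent modulo $\cF^m_{0.5}$ to a string link whose closure is a boundary link.
\end{theorem}

\begin{proof}
Let $L$ be the closure, and put $A_k=A/J^kA=A_0/I^kA_0$. The groups $G/J^kA$ are nilpotent, and $\bigcap_kJ^kA=0$ by Krull's theorem. The longitudes lie in every term of the lower central series, so they are trivial in $G$. Hence $\beta(L)=m-1$, and it remains to show that $\kappa(L)=0$.

The nilpotent quotients of $\pi_1(M_L)$ are the groups $F/F_j$, where $F_j$ is the lower central series. The map $H_3(F/F_{2j-1})\to H_3(F/F_j)$ is zero~\cite{CGO}. So $[M_L]$ maps to zero in $H_3(G/J^kA)$ for every $k$.

We use two consequences of the Artin--Rees lemma. Let $K$ be a complex of finitely generated modules over a commutative Noetherian ring, and let $\mathfrak a$ be an ideal.
\begin{itemize}
\item[i.] If $\mathfrak aH_p(K)=0$, then $H_p(K)\to H_p(K/\mathfrak a^kK)$ is injective for large $k$.
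\item[ii.] Given $k$, for large $k'$ the image of $H_p(K/\mathfrak a^{k'}K)$ in $H_p(K/\mathfrak a^kK)$ lies in the image of $H_p(K)$.
\end{itemize}

Apply these to the Koszul complex that computes $H_*(\pi;A_0)$, with $\mathfrak a=I$. Consider the spectral sequence of the extension $G/J^kA$ of $\pi$ by $A_k$. By i and the proof of Lemma~\ref{lem:H3}, $d^2$ is injective on $E^2_{4,0}$ for large $k$. Hence the image $\kappa_k$ of $\kappa(L)$ in $H_1(\pi;\wedge^2A_k)$ has the form $d^2z_k$ with $z_k\in H_3(\pi;A_k)$. By ii, for $k'$ much larger than $k$ the image of $z_{k'}$ in $H_3(\pi;A_k)$ comes from $H_3(\pi;A)$. There $d^2$ vanishes. So $\kappa_k=0$ for all $k$.

It remains to see that $H_1(\pi;\wedge^2A)\to H_1(\pi;\wedge^2A_k)$ is injective for large $k$. The sequences \eqref{eq:shift} have analogues over $\Lambda$, so we may replace $A$ by $A_0$. Let $Q\subset\Lambda\otimes\Lambda$ be the subring fixed by the swap $y\mapsto y'$, and let $\mathfrak a$ be its augmentation ideal. The ring $Q$ is Noetherian, the $Q$-module $\wedge^2A_0$ is finitely generated, and $\pi$ acts through the elements $g\otimes g$ of $Q$.

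The analogues of \eqref{eq:shift} are $Q$-linear, with $Q$ acting on $\Lambda$ through $\varepsilon\otimes1$. So $\mathfrak a$ annihilates $H_1(\pi;\wedge^2A_0)\cong H_5(\pi;\Z/2)$. Every $y$ in the augmentation ideal of $\Lambda\otimes\Lambda$ satisfies $y^2=(y+y')y-yy'\in\mathfrak a(\Lambda\otimes\Lambda)$. Hence, given $j$, the kernel of $\wedge^2A_0\to\wedge^2A_k$ lies in $\mathfrak a^j\wedge^2A_0$ for large $k$. Statement i now gives the injectivity, and Corollary~\ref{cor:boundary} completes the proof.
\end{proof}

\begin{corollary}\label{cor:free}
For $m\ge3$, the group $\cF^m_0/\cF^m_{0.5}$ contains a nonabelian free group.
\end{corollary}

\begin{proof}
Let $\cF^m_{-0.5}$ be the group of string links with vanishing linking numbers. The quotient $\cC^m/\cF^m_{-0.5}$ is abelian, and so is $\cF^m_{-0.5}/\cF^m_0$ \cite{Martin}. So $\cF^m_0$ contains the second derived subgroup of the pure braid group on three strands, which is nonabelian and free. The Gassner representation is faithful on these braids, because it specializes to the Burau representation~\cite{MP}. It is trivial on $\cF^m_{0.5}$ by Theorem~\ref{thm:group}.
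\end{proof}

\section{Signatures and Solvability}

Let $\beta(L)=m-1$. By Lemma~\ref{lem:H3}, $M_L$ bounds a $4$-manifold $W$ over $\pi$. For $\omega\in(S^1)^m$, let $\sign_\omega W$ be the signature with coefficients twisted by $t_i\mapsto\omega_i$. The defect
\[
\rho_L(\omega)=\sign_\omega W-\sign W
\]
does not depend on $W$ \cite{APS}. See \cite{CF} for its relation to the multivariable signature. A generic $\omega$ embeds the field of fractions of $R$ in $\mathbb C$, so it also defines a homomorphism $\sign_\omega\colon\cW(R)\to\Z$.

\begin{lemma}\label{lem:rho}
For generic $\omega$, the function $\sigma\mapsto\rho_{\hat\sigma}(\omega)$ is additive on $\cN^m$, and it equals $\sign_\omega w(\hat\sigma)$ on $\cB^m$.
\end{lemma}

\begin{proof}
For $\sigma\in\cN^m$, the map $H_1(D_m)\to H_1(M_{\hat\sigma})$ is an isomorphism over both $\Z$ and $R$. So the second homology of the cobordism \eqref{eq:U} comes from its boundary, with either coefficients. Both of its signatures vanish, and additivity follows.

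Now take a filling $W$ with a reduction, and a wedge of meridians $V\subset\partial W$. A minimal model shows that $H_2(W,V;R)$ is free of rank $2k+r$. It contains $H_2(W;R)$, by \eqref{eq:gamma}. Intersection with the $l_i$ maps it onto $R^k$. The kernel is a summand of rank $k+r$, so it is spanned by the $l_i$ and $p_j$. Thus $B$ is the form induced on the orthogonal complement of the $l_i$ modulo their span, and $\sign_\omega W=\sign_\omega B$.
\end{proof}

\begin{proposition}\label{prop:pfister}
If $x\in\cW(R)$ has $\sign_\omega x=0$ for all generic $\omega$, then $x$ has finite order.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:diag}, the ring $\cW(R)$ is additively generated by classes $\langle b\rangle$, each with square $1$. Write $x=\sum_{i=1}^r\langle b_i\rangle$ with $b_i\in\Lambda$. For $\delta\in\{\pm1\}^r$, put
\[
e_\delta=2^{-r}\prod_i(1+\delta_i\langle b_i\rangle)\in\cW(R)\otimes\Q .
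\]
These are idempotents with sum $1$, and $xe_\delta=(\sum\delta_i)e_\delta$. If all the functions $\delta_ib_i$ are positive at some point of $(S^1)^m$, then they are positive at a generic point, and so $\sum\delta_i=0$. It is therefore enough to show that $e_\delta=0$ when there is no such point. Replacing $b_i$ by $\delta_ib_i$, we may assume that every $\delta_i$ is $1$.

Regard the $b_i$ as elements of the coordinate ring $\mathcal O$ over $\Q$ of the real torus, generated by the real and imaginary parts of the $t_k$. Put $b=\prod b_i$, and $b_T=\prod_{i\in T}b_i$ for $T\subset\{1,\dots,r\}$. The Positivstellensatz \cite[\S4.4]{BCR} gives an identity
\[
b^{2n}+\sum_T s_Tb_T=0,
\]
where each $s_T$ is a sum of squares in $\mathcal O$.

An element of $\mathcal O$ has the form $u+\sqrt{-1}\,v$ with $u=\bar u$ and $v=-\bar v$ in $\Q[\pi]$. The component of its square in $\Q[\pi]$ is $u\bar u+v\bar v$. Take the component of the identity in $\Q[\pi]$, and multiply by a square $d^2$ to clear denominators. Write $d^2b^{2n}$ as a sum of $d^2$ copies of $b^n\overline{b^n}$. We obtain an isotropic vector in a multiple $N\psi$ of the form $\psi=\bigotimes_i\langle1,b_i\rangle$. One of its coordinates is the unit $b^n$, so it is unimodular. Hence $2N\psi$ is Witt equivalent to a form of rank $2^{r+1}N-4$.

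Suppose that $e_\delta\ne0$. Choose a prime ideal of $\cW(R)\otimes\Q$ that does not contain it. The quotient map takes each generator to $\pm1$, so it defines a ring homomorphism $\chi\colon\cW(R)\to\Z$ with $\chi(\psi)=2^r$. By Lemma~\ref{lem:diag}(a), $|\chi(B)|\le\operatorname{rank}B+2$ for every form $B$. Applied to the form just found, this gives $2^{r+1}N\le2^{r+1}N-2$, a contradiction.
\end{proof}

\begin{theorem}\label{thm:signature}
A string link with closure $L$ has finite order in $\cC^m/\cF^m_{0.5}$ if and only if $\beta(L)=m-1$ and $\rho_L(\omega)=0$ for all generic $\omega$.
\end{theorem}

\begin{proof}
Gassner matrices are the identity modulo $J$. The group of such matrices is torsion-free, since $\bigcap_kJ^k=0$ and each $J^k/J^{k+1}$ is torsion-free. So an element $\sigma$ of finite order lies in $\cN^m$. Lemma~\ref{lem:rho} then shows that $\rho_L(\omega)=0$.

Conversely, if the two conditions hold, then $\sigma^2\in\cB^m$. By Lemma~\ref{lem:rho}, all generic signatures of $w(\widehat{\sigma^2})$ vanish. This class has finite order by Proposition~\ref{prop:pfister}. By Theorem~\ref{thm:group}, some power of $\sigma$ is $(0.5)$-solvable.
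\end{proof}

\end{document}
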